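# The $\sqrt T$ Barrier for Self-Play Regret in Full-Information General-Sum Markov Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In normal-form games, uncoupled learners can keep their regret bounded over $T$ rounds of self-play. In general-sum Markov games, $\widetilde O(T^{-1})$ convergence rates are known, but they describe a correlated policy assembled after learning and do not bound the regret of the policies played. We show that this regret cannot be accelerated. For every $\delta>0$, uncoupled dynamics that play finite-precision Markov policies suffer regret $T^{1/2-\delta}$ on some game with at most $T^\delta$ players, states and steps. The bound is unconditional. Against deviations with one bit of memory, it holds for all such dynamics. Against ordinary Markov policies, it holds for all those that treat payoff-equivalent states alike, as state-wise policy optimization does. The exponent is tight: an efficient dynamics with a shared random seed has $\widetilde O(\sqrt T)$ swap regret. For a fixed number of players the barrier disappears, and swap regret independent of $T$ is attainable in polynomial time.

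## 1 Introduction

Regret connects online learning to equilibrium: when all players have small regret, their average play is an approximate (coarse) correlated equilibrium. Against an adversary, regret of order $\sqrt T$ is unavoidable. In self-play one can do much better. For normal-form games, a line of work starting with Daskalakis et al. (2011) and Syrgkanis et al. (2015) reached polylogarithmic external and swap regret (Daskalakis et al., 2021; Anagnostides et al., 2022). External regret independent of $T$ was recently attained (Liu et al., 2026; Abbadi et al., 2026).

Whether this acceleration extends to Markov games is a central question in multi-agent reinforcement learning. Following Zhang et al. (2022) and Yang and Ma (2023), Mao et al. (2024) and Cai et al. (2024) obtained $\widetilde O(T^{-1})$ rates in general-sum Markov games. Their output is a *certified policy*, which draws a new past iterate at every step of an episode. These results do not bound the players' regret in the Markov game itself.

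Erez et al. (2023) studied that regret. After a correction, their bound is $\widetilde O(T^{1/2+\alpha})$, provided that an execution-dependent quantity is $O(T^\alpha)$. They obtain $O(\log T)$ when the agents do not affect each other's transitions. To our knowledge, neither an accelerated bound nor a polynomial lower bound was known for general transitions.

**Table 1.** Dependence on $T$ in general-sum games. The scope of the lower bound is given in Theorem 1.

| Objective | Normal-form games | Markov games |
|---|---|---|
| Gap of an output policy | $O(T^{-1})$ | $\widetilde O(T^{-1})$ (Mao et al.; Cai et al.) |
| Regret, many players | $O(1)$ (Liu et al.; Abbadi et al.) | $\widetilde O(T^{1/2+\alpha})$, conditional (Erez et al.) |
| | | **at least $T^{1/2-\delta}$ (Theorem 1)** |
| | | **at most $\widetilde O(\sqrt T)$ (Theorem 3)** |
| Regret, fixed number of players | $O(1)$ | **$O(1)$ (Theorem 4)** |

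**Contributions.** Section 3 shows that no regret bound of the form $\mathrm{poly}(\text{players, states, actions, steps})\cdot T^{1/2-c}$ holds for dynamics that play Markov policies. The result allows unlimited computation and superpolynomial communication. It covers all dynamics if the benchmark may remember one bit. For the usual Markov benchmark, it covers every dynamics that plays identically at payoff-equivalent states. We also prove PPAD-hardness for centralized algorithms.

Section 4 gives an efficient dynamics with $\widetilde O(\sqrt T)$ swap regret against every bounded-memory benchmark, so the optimal exponent is $1/2$ in both settings. It also shows that many players are necessary for the lower bound.

**Further related work.** The closest lower bound is that of Foster et al. (2023). They rule out efficient no-regret learning against *arbitrary history-dependent* deviations, by letting a deviator infer which episode it is in. Bounded memory does not allow this, and sublinear regret is then attainable, so our problem is to find its exponent. Related hardness results concern extensive-form games (Anagnostides et al., 2024) and discounted games (Daskalakis et al., 2023; Yorulmaz et al., 2026).

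Our reduction starts from Babichenko and Rubinstein (2017) and Rubinstein (2018). It adapts the polynomial argument behind lower bounds for small-bias sample spaces (Welch, 1974; Alon et al., 1992). Our upper bounds combine backward induction with stationary distributions (Blum and Mansour, 2007), clairvoyant updates (Piliouras et al., 2022) and deterministic calibration (Kakade and Foster, 2004). Anagnostides et al. (2026) also make continuation values constant in a backward induction with few players, in order to compute normal-form correlated equilibria.

## 2 Preliminaries

**Markov game.** There are $N$ agents, $S$ states, at most $A$ actions per agent, and $H$ steps per episode, starting from a fixed state $s_1$. At step $h$, agent $i$ receives $r_{h,i}(s,\mathbf a)\in[0,1]$, and the next state is drawn from $P_h(\cdot\mid s,\mathbf a)$. In episode $t\in[T]$ the agents play a product Markov policy $\pi^t$. We write $V^\pi_{1,i}(s_1)$ for agent $i$'s expected total reward. The notation $\widetilde O$ hides logarithmic factors.

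**Regret.** An *$M$-state modification* $\phi$ of agent $i$ keeps a memory $z\in[M]$ with a fixed initial value. At step $h$ in state $s$, it draws an action $a$ from the agent's policy. It then plays an action and updates $z$, both as functions of $(h,s,z,a)$. Define
$$
\operatorname{SwapReg}^T_M=\max_i\max_\phi\sum_{t=1}^T\Big(V_{1,i}^{\phi\diamond\pi^t}(s_1)-V_{1,i}^{\pi^t}(s_1)\Big).
$$
Let $\operatorname{Reg}^T_M$ be the same maximum over modifications that ignore $a$. Thus $\operatorname{Reg}_1^T$ is the usual regret against Markov policies, $\operatorname{SwapReg}_1^T$ is the swap regret of Erez et al., and $\operatorname{Reg}_2^T$ allows one bit of memory.

Randomized modifications are mixtures of deterministic ones, so allowing them changes nothing. The maximum is taken after $\pi^1,\dots,\pi^T$ have been realized.

**Uncoupled dynamics.** Each agent initially knows only $T$, the dimensions of the game, and its own reward function. After episode $t$, agent $i$ receives full-information feedback: for every $(h,s,a_i)$, its exact expected reward and next-state distribution against $\pi^t_{-i}$. It may also observe the other policies, use shared randomness, and broadcast $b$ bits per episode.

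All played probabilities are multiples of $2^{-b}$, and we call $b$ the *precision*. Some such limit is necessary. Without one, agents could encode their reward functions in one policy and then play a Nash equilibrium.

**Consistent dynamics.** All states are equivalent at step $H+1$. Two states are *payoff-equivalent* at step $h$ if, for every joint action, they give the same rewards and the same probability to each equivalence class at step $h+1$ (compare Maskin and Tirole, 2001). A dynamics is *consistent* if it always plays identically at payoff-equivalent states.

Suppose an algorithm applies the same update rule at each state to Q-values obtained by Bellman backups. Induction on $t$ and $h$ shows that equivalent states have equal Q-values and policies. Hence the algorithms of Zhang et al., Erez et al., Cai et al. and Mao et al. are consistent.

## 3 No Acceleration with Many Players

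Section 3.1 turns a normal-form game into a Markov game. Section 3.2 shows that regret well below $\sqrt T$ in the latter reveals a Nash equilibrium of the former.

### 3.1 Construction

A player who leans slightly toward its better actions in each round gains *slack*, meaning negative regret, and this slack can absorb fluctuations in its payoffs. We build *towers* of agents that remove the slack, level by level. Without slack, some deviation collects fluctuations of order $\sqrt T$. The only escape is to play a Nash equilibrium.

**Parameters.** Let $\Gamma$ be a $K$-player game with actions $\pm1$ and utilities $u_j\in[0,1]$. Identify a mixed profile with its mean $x\in[-1,1]^K$, and put $\Delta_j(x)=u_j(+1,x_{-j})-u_j(-1,x_{-j})$.

Fix a rational $\varepsilon_0>0$ and an even integer $d\ge40$. Throughout, $K$ is large in terms of $d$ and $\varepsilon_0$, the integer $\mu\ge K^d$ is even, and $T\le\mu^d$. Set
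$$
n=m=\mu^4,\quad R=\mu^3,\quad N=mK(d+1)n\le\mu^9,\quad \nu=\frac1{\mu N},\quad B_\ell=2^{d+1-\ell},\quad B=2^{d+1}.
$$
A *team* consists of $n$ agents with actions $a_i=\pm1$, and $\sigma$ denotes the sum of their actions. For odd integers $x$ let
$$
\psi(x)=\operatorname{sgn}(x)\min\Big\{1,\big(1+\tfrac1{2n}\big)^{x^2-R^2}\Big\}.
$$
Define three functions of $\sigma$:
$$
p(\sigma)=\frac1n\sum_i\psi(\sigma-a_i),\qquad
\chi(\sigma)=\frac1n\sum_i a_i\psi(\sigma-a_i),\qquad
c(\sigma)=1-\nu\Big(1-\frac\sigma n\Big).
$$
We call $p$ the *price*. Note that $|p|\le1$ and $1/2\le c\le1$. Let $\operatorname{clip}$ denote projection onto $[-1,1]$.

**Transitions.** The game $G$ consists of $m$ consecutive *blocks*, each with its own agents and $2d+3$ steps. A block runs as follows.

1. At a single entry state, nature draws a tower $j\in[K]$ uniformly and moves to the node $v_{j,1}$.
2. At $v_{j,\ell}$, for $\ell\in[d]$, team $(j,\ell)$ acts. With probability $c(\sigma)$, play moves to a *report* state $(j,\sigma)$ and then to $v_{j,\ell+1}$. Otherwise it stays in an idle state until the block ends.
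3. All towers end in the same node $v_{j,d+1}$, the *core*. There $K$ further teams act, with sums $\sigma_1,\dots,\sigma_K$. Put
$$
\hat x_j=\operatorname{clip}(\sigma_j/R),\qquad \hat f_j=\operatorname{clip}\big(\Delta_j(\hat x)/\varepsilon_0\big)-\hat x_j\in[-2,2].
$$
4. Nature draws $j'\in[K]$ uniformly and a sign with mean $\hat f_{j'}/2$. A final report state displays both.

Each agent's action matters at only one node, which occurs at a fixed step.

**Rewards.** Agent $i$ of core team $j$ receives $a_i\hat f_j$ at the core. Agent $i$ of team $(j,\ell)$ receives

- $-\frac\nu nB_\ell\,a_i\psi(\sigma-a_i)$ at its own node;
- $-B_{\ell'}p(\sigma)$ at each later node $v_{j,\ell'}$ with $\ell'\le d$, where $\sigma$ is the sum played there;
- $\hat f_j$ at the core.

All other rewards are zero. The map $r\mapsto(r+B)/(2B)$ puts rewards in $[0,1]$ and divides regrets by $2B$. We do the analysis with the unscaled rewards. The game has $A=2$ and $S,H\le\mu^5$.

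**The augmented game.** A state of $G^+$ is a tuple $(s,s^-,o,z)$. Here $s$ and $s^-$ are the current and previous states of $G$. The agent $o$ is drawn uniformly in the first transition and then stays fixed. Finally, $z$ is a sign, initially $+1$.

Each agent chooses an action of $G$ and an extra sign. Rewards and the evolution of $s$ follow $G$, and the next $z$ is the extra sign of agent $o$. Thus $A=4$ and $S\le\mu^{20}$. States with the same $s$ are payoff-equivalent, so a consistent policy of $G^+$ induces a Markov policy of $G$ with the same values.

### 3.2 Analysis

**Theorem 1.** *For every $\delta\in(0,1/2)$ there is $\kappa>0$ such that the following holds for all sufficiently large $T$ and every uncoupled dynamics with precision $b\le2^{T^\kappa}$.*

*(a) On some game with $A=2$ and $N,S,H\le T^\delta$, we have $\operatorname{Reg}^T_2\ge T^{1/2-\delta}$ with probability at least $1/2$.*

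*(b) If the dynamics is consistent, then on some game with $A=4$ and $N,S,H\le T^\delta$, we have $\operatorname{Reg}^T_1\ge T^{1/2-\delta}$ with probability at least $1/2$.*

**Theorem 2.** *Fix $C,\delta>0$. Consider succinctly described games whose expected rewards and transitions under product policies are computable in polynomial time. Suppose a centralized algorithm, running in time polynomial in the description length and $N,S,A,H,T$, outputs $T$ product Markov policies with*
$$
\operatorname{Reg}_2^T\le (NSAH)^C\,T^{1/2-\delta}
$$
*with probability at least $1/2$. Then PPAD can be solved in randomized polynomial time. The same holds for $\operatorname{Reg}_1^T$ if the policies are consistent.*

Both bounds apply a fortiori to swap regret. The proof also works for any weighted average over episodes. In particular, the rate of Mao et al. cannot be retained if their step-by-step resampling is replaced by a single draw of a past iterate.

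Both theorems follow from one reduction. For block $k$ and episode $t$, let $x^{k,t}\in[-1,1]^K$ be the mean of $\hat x$ when the core teams follow $\pi^t$.

**Proposition 1.** *Suppose that $\operatorname{Reg}^T_2\le\mu^{-30}\sqrt T$ in $G$, or that the policies are consistent and $\operatorname{Reg}^T_1\le\mu^{-30}\sqrt T$ in $G^+$, with rewards scaled to $[0,1]$. Then some $x^{k,t}$ is an $\varepsilon_0$-Nash equilibrium of $\Gamma$.*

We introduce some notation for the proof. Write $\mathbb E$ for expectation within an episode, $\overline{\mathbb E}$ for the average over episodes, and $\|W\|=(\overline{\mathbb E}\,W^2)^{1/2}$.

Fix a block and a tower $j$. Let $\mathbb E_\ell$ be expectation over the actions at $v_{j,\ell}$. Let $D_\ell$ be the probability of reaching $v_{j,\ell}$ through tower $j$. Define
$$
W_{d+1}=f_j:=\mathbb E_{d+1}\hat f_j,\qquad W_\ell=-B_\ell\,\mathbb E_\ell p+(\mathbb E_\ell c)\,W_{\ell+1}.\tag{1}
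$$
These quantities depend on $t$. The number $W_{\ell+1}$ is the continuation value of team $(j,\ell)$. By induction,
$$
|W_{\ell+1}|\le B_\ell,\qquad |W_1|\le B,\qquad \tfrac1{2K}\le D_\ell\le\tfrac1K.
$$

Suppose a randomized one-bit automaton, which does not depend on $t$, reads the states before a node $v$ and produces a sign $z$. Its *signal* at $v$ is
$$
Y=\mathbb E\big[z\,\mathbf 1\{v\text{ is visited}\}\big].
$$
A signal is *admissible* if $z$ is generated from the preceding state alone, or if it has the form $Y'/N$ for some signal $Y'$. Admissible signals are themselves signals, and they are closed under negation. Let
$$
\tau_\ell=\sup\big\{|\overline{\mathbb E}[YW_\ell]|: Y\text{ admissible at }v_{j,\ell}\big\}.
$$
The following three lemmas assume the hypothesis of Proposition 1.

**Lemma 1** (Towers remove the slack). *In every block and tower, $\tau_\ell\le4/\mu$ for all $\ell\le d+1$, and $\tau_1\le\mu^{-14}T^{-1/2}$.*

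The mechanism is that prices confine a team's average action to $[-1/\mu,1/\mu]$. The next team can see that action and imitate it at full strength. So each level has only about $1/\mu$ of the slack of the next.

A one-bit automaton can also sample products of the values $W_1$ from different blocks. There are too many such products for all of them to average to nearly zero over $T$ episodes, unless the factors are small.

**Lemma 2** (A quiet block). *In some block, $\|W_1\|\le B/K$ for every tower.*

**Lemma 3** (From a quiet block to an equilibrium). *If block $k$ is as in Lemma 2, then $x^{k,t}$ is an $\varepsilon_0$-Nash equilibrium of $\Gamma$ for some $t$.*

Proposition 1 follows from Lemmas 2 and 3. The proofs are in Appendix B.

## 4 A Matching Rate, and Acceleration with Few Players

### 4.1 Algorithm

Both upper bounds use the same three components: solving stage games, updating values, and sampling.

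**Algorithm 1.**

1. Set $V_{H+1,i}=0$.
2. For $h=H,\dots,1$ and every state $s$, form the stage game $u_i=(r_{h,i}+P_hV_{h+1,i})(s,\cdot)/H\in[0,1]$. Obtain a list $x^1_{h,s},\dots,x^L_{h,s}$ of product strategies, as described below. Set $V_{h,i}(s)=\frac HL\sum_l u_i(x^l_{h,s})$.
3. In each remaining episode, use a shared seed to draw independent uniform indices $l_1,\dots,l_H\in[L]$. Play $x^{l_h}_{h,s}$ at $(h,s)$.

**Stage games.** Let $\eta=1/(4N)$ and $\theta=\eta/16$. For actions $a,a'$ of agent $i$, define
$$
\Delta_{iaa'}(x)=u_i(a',x_{-i})-u_i(a,x_{-i}),\qquad
g_{iaa'}(x)=x_i(a)\Big(\Delta_{iaa'}(x)+\frac\eta8\Delta_{iaa'}(x)^2\Big).
$$
The quadratic term is the slack discussed in Section 3.1. A list is *$\xi$-good* if $\frac1L\sum_l g_{iaa'}(x^l)\le\xi$ for all $i,a,a'$. It is *$\xi$-flat* if $|u_i(x^l)-u_i(x^{l'})|\le4\xi$ for all $i,l,l'$.

Given positive weights $\lambda_{iaa'}$, let $\bar x_i$ be the stationary distribution of the chain that moves from $a$ to $a'$ at rate $\lambda_{iaa'}$. Define a map $\mathcal T$ on product strategies by
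$$
\mathcal T_i(x)(a)\propto\bar x_i(a)\big(1+\eta\,u_i(a,x_{-i})\big).
$$

**Online lists.** Start with all weights equal to one. For $l=1,\dots,L$, the agents iterate $\mathcal T$ for $O(\log(2L))$ episodes and call the last played profile $x^l$. They then multiply each $\lambda_{iaa'}$ by $\exp(\theta g_{iaa'}(x^l))$.

All states of step $h$ are treated in parallel, with a fixed default strategy at the other steps. Each agent uses only its own weights and feedback.

**Flat lists.** For few players, the agents first spend at most $A^N$ episodes playing every pure joint action at all states. This reveals the transitions. Meanwhile they broadcast their rewards to accuracy $1/(HT)$. Each agent then computes the same lists using Lemma 5 below.

### 4.2 Analysis

For a memory size $M$ and a failure probability $q$, put $\iota=HSAM\log(AM)+\log(N/q)$. Neither algorithm depends on $M$.

**Theorem 3.** *Algorithm 1 with online lists and $L=\lceil\sqrt{NAT}\rceil$ is a consistent uncoupled dynamics with precision $O(\log(NAT))$. It sends no messages, and each agent's work per episode is polynomial in $S,A,H$ and the precision. With probability at least $1-q$,*
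$$
\operatorname{SwapReg}^T_M=\widetilde O\big(H^2\sqrt{NAT}+H\sqrt{\iota T}\big).
$$

**Theorem 4.** *Algorithm 1 with flat lists is a consistent uncoupled dynamics with precision $O(HS\log(NAHT))$ and running time $\mathrm{poly}(S,H)\,(NAT)^{O(N)}$. With probability at least $1-q$,*
$$
\operatorname{SwapReg}^T_M=O\big(HA^N+NH^2\iota\big).
$$
*The term $HA^N$ disappears if the game is given to the agents.*

Theorem 3 matches the exponent in both parts of Theorem 1. Unlike the bound of Erez et al., it needs no condition on the iterates, but it does use a shared seed. Theorem 4 shows that Theorems 1 and 2 both fail for fixed $N$. Its agents exchange their reward functions, so it is best read as a statement about what is efficiently achievable.

The proofs rest on three lemmas, proved in Appendix C. On product strategies we use the norm $\|x\|=\max_i\|x_i\|_1$.

**Lemma 4** (Tilted stationary distributions). *The map $\mathcal T$ is a $1/2$-contraction. Its fixed point $x=X(\lambda)$ satisfies, for each $i$,*
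$$
\sum_{a,a'}\lambda_{iaa'}\big(e^{\theta g_{iaa'}(x)}-1\big)\le0.\tag{2}
$$
*Moreover, $\|X(\lambda)-X(\lambda')\|=O(A)\,\|\log\lambda-\log\lambda'\|_\infty$.*

**Lemma 5** (Flat lists). *If $1/\xi$ is a positive integer, a $\xi$-good and $\xi$-flat list can be computed deterministically in time $(NA/\xi)^{O(N)}$. Its length depends only on $N,A,\xi$.*

**Lemma 6** (Sampling). *If all lists are $\xi$-good, then with probability at least $1-q$ the swap regret incurred in step 3 is at most $TH^2A\xi+H\sqrt{2\iota T}$. If they are also $\xi$-flat, then with probability at least $1-q$ it is at most $9TH^2A\xi+32NH^2\iota$.*

## 5 Concluding Remarks

With many players, the fast equilibrium rates of Markov games do not extend to the regret of the Markov policies being played. The optimal exponent is $1/2$, both for all dynamics against one-bit deviations and for consistent dynamics against Markov policies. With a fixed number of players, bounded regret is achievable in polynomial time.

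We have not proved a lower bound on $\operatorname{Reg}_1^T$ for dynamics that distinguish payoff-equivalent states, or for learners whose own policies use memory. Theorem 1 shows that accelerated finite-precision dynamics with polynomial dependence on $N,S,A,H$ would have to do one of these two things. It also remains open to attain Theorem 3 without shared randomness, and Theorem 4 without exchanging rewards.

## References

- O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.
- N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms*, 1992.
- I. Anagnostides, G. Farina, C. Kroer, C.-W. Lee, H. Luo, T. Sandholm. Uncoupled learning dynamics with $O(\log T)$ swap regret in multiplayer games. *NeurIPS*, 2022.
- I. Anagnostides, A. Kalavasis, T. Sandholm, M. Zampetakis. On the complexity of computing sparse equilibria and lower bounds for no-regret learning in games. *ITCS*, 2024.
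- I. Anagnostides, C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, B. H. Zhang. Normal-form correlation in Markov games. arXiv:2610.03621, 2026.
- Y. Babichenko, A. Rubinstein. Communication complexity of approximate Nash equilibria. *STOC*, 2017; arXiv:1608.06580.
- A. Blum, Y. Mansour. From external to internal regret. *JMLR*, 2007.
- Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. Near-optimal policy optimization for correlated equilibrium in general-sum Markov games. *AISTATS*, 2024.
- C. Daskalakis, A. Deckelbaum, A. Kim. Near-optimal no-regret algorithms for zero-sum games. *SODA*, 2011.
- C. Daskalakis, M. Fishelson, N. Golowich. Near-optimal no-regret learning in general games. *NeurIPS*, 2021.
- C. Daskalakis, N. Golowich, K. Zhang. The complexity of Markov equilibrium in stochastic games. *COLT*, 2023.
- L. Erez, T. Lancewicki, U. Sherman, T. Koren, Y. Mansour. Regret minimization and convergence to equilibria in general-sum Markov games. *ICML*, 2023; corrected version, arXiv:2207.14211.
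- D. J. Foster, N. Golowich, S. Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. *ICML*, 2023.
- S. Kakade, D. P. Foster. Deterministic calibration and Nash equilibrium. *COLT*, 2004.
- M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.
- W. Mao, H. Qiu, C. Wang, H. Franke, Z. Kalbarczyk, T. Başar. $\widetilde O(T^{-1})$ convergence to (coarse) correlated equilibria in full-information general-sum Markov games. arXiv:2403.07890, 2024.
- E. Maskin, J. Tirole. Markov perfect equilibrium I: Observable actions. *Journal of Economic Theory*, 2001.
- G. Piliouras, R. Sim, S. Skoulakis. Beyond time-average convergence: Near-optimal uncoupled online learning via clairvoyant multiplicative weights update. *NeurIPS*, 2022.
- A. Rubinstein. Inapproximability of Nash equilibrium. *SIAM Journal on Computing*, 2018.
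- V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.
- L. Welch. Lower bounds on the maximum cross correlation of signals. *IEEE Transactions on Information Theory*, 1974.
- Y. Yang, C. Ma. $O(T^{-1})$ convergence of optimistic-follow-the-regularized-leader in two-player zero-sum Markov games. *ICLR*, 2023.
- A. E. Yorulmaz, U. Aydin, T. Başar. Independent reinforcement learning in discounted Markov games. arXiv:2609.00504, 2026.
- R. Zhang, Q. Liu, H. Wang, C. Xiong, N. Li, Y. Bai. Policy optimization for Markov games: Unified framework and faster convergence. *NeurIPS*, 2022.

## Appendix A. Technical Lemmas

**Lemma 7** (Known hardness results). *There is a constant $\varepsilon_*>0$ with the following properties.*

*(i) (Babichenko and Rubinstein, 2017, Theorem 2.2 of the arXiv version.) Suppose the utilities of a $K$-player binary-action game are divided between two parties, each holding those of a subset of the players. Finding an $\varepsilon_*$-Nash equilibrium with bounded error requires $2^{\Omega(K)}$ bits of randomized communication.*

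*(ii) (Rubinstein, 2018.) Finding an $\varepsilon_*$-Nash equilibrium of a binary-action polymatrix game of degree three is PPAD-complete.*

**Lemma 8** (Prices confine a team). *Let $y(\sigma)=\frac\sigma R\mathbf 1\{|\sigma|\le R\}$. For every team sum $\sigma$ and every $w\in[-1,1]$,*
$$
\frac\sigma n\,w-\chi(\sigma)\le\frac1\mu\,y(\sigma)\,w+e^{-\mu^2/4}.
$$

*Proof.* The sum $\sigma$ is even, and
$$
\chi(\sigma)=\frac{n+\sigma}{2n}\psi(\sigma-1)-\frac{n-\sigma}{2n}\psi(\sigma+1)
$$
is an even function. If $|\sigma|>R$, then $|\sigma\pm1|\ge R$. So $\chi(\sigma)=|\sigma|/n$, and the left side of the claim is at most zero.

If $|\sigma|\le R$, then $\sigma/n=y(\sigma)/\mu$, and it suffices to show $\chi(\sigma)\ge-e^{-\mu^2/4}$. We have $\chi(0)=-\psi(1)\ge-e^{-\mu^2/4}$. For $2\le\sigma\le R$,
$$
\frac{\psi(\sigma+1)}{\psi(\sigma-1)}\le\Big(1+\frac1{2n}\Big)^{4\sigma}\le e^{2\sigma/n}\le\frac{n+\sigma}{n-\sigma},
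$$
so $\chi(\sigma)\ge0$. ∎

**Lemma 9** (Some product is biased). *Let $d\ge2$ be even, and let $\overline{\mathbb E}$ be an average over $[T]$ with arbitrary probability weights. Suppose $e_1,\dots,e_m:[T]\to[-1,1]$ satisfy $\overline{\mathbb E}\,e_k^2\ge\gamma>0$ for all $k$, and $\gamma^2m\ge64d\,(2T)^{2/d}$. Then some $I\subseteq[m]$ with $|I|=d$ satisfies*
$$
\Big|\overline{\mathbb E}\prod_{k\in I}e_k\Big|\ge\frac{(\gamma/2)^{d/2}}{\sqrt{2T}}.
$$

*Proof.* Let $F_k(y)=k!\sum_{|I|=k}\prod_{i\in I}y_i$ for $y\in[-1,1]^m$. We first show that
$$
F_d(y)\ge-(16dm)^{d/2}.\tag{3}
$$
By multilinearity, we may take $y\in\{\pm1\}^m$. With $\sigma=\sum_iy_i$, we have $F_0=1$, $F_1=\sigma$ and
$$
F_{k+1}=\sigma F_k-k(m-k+1)F_{k-1}.
$$
So $F_d$, as a function of $\sigma$, is the characteristic polynomial of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries at most $\sqrt{dm}$. Its roots lie in $[-2\sqrt{dm},2\sqrt{dm}]$. Outside this interval $F_d\ge0$, because $d$ is even. Inside it $|F_d|\le(4\sqrt{dm})^d$. This proves (3).

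For $y\in[0,1]^m$, summing over distinct indices one at a time gives $F_d(y)\ge(\sum_iy_i-d)_+^d$.

Let $w_t$ be the weights, and let $\odot$ denote the entrywise product. Then
$$
d!\sum_{|I|=d}\Big(\overline{\mathbb E}\prod_{k\in I}e_k\Big)^2=\sum_{t,t'}w_tw_{t'}F_d\big(e(t)\odot e(t')\big).
$$
The hypothesis implies $\gamma m\ge2d$. By the Cauchy–Schwarz and Jensen inequalities, the terms with $t=t'$ sum to at least
$$
\frac1T\Big(\sum_tw_t\Big(\sum_ke_k(t)^2-d\Big)_+^{d/2}\Big)^2\ge\frac{(\gamma m/2)^d}{T}.
$$
By (3) and the hypothesis, the other terms sum to at least $-(\gamma m/2)^d/(2T)$. The claim follows from $d!\binom md\le m^d$. ∎

## Appendix B. Proofs for Section 3

We begin with two facts about signals.

**Available deviations.** For each admissible signal $Y$ at its node, an agent has a benchmark deviation that plays a sign with signal $Y$.

- In $G$, every signal is produced by a one-bit policy.
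- In $G^+$, a sign generated from the preceding state can be produced from $s^-$. To obtain $Y'/N$, agent $i$ runs the automaton for $Y'$, writing its memory with the extra sign and reading it from $z$. At its own node it plays $z$ if $o=i$, and a uniform sign otherwise. These are Markov policies. By consistency, the other agents' actions in $G$ do not depend on the labels $(s^-,o,z)$.

Under either hypothesis of Proposition 1, the unscaled gain of such a deviation, averaged over episodes, is therefore at most
$$
2B\mu^{-30}T^{-1/2}\le\varepsilon:=\mu^{-29}T^{-1/2}.
$$
Given that the node is reached, the sign is independent of the other actions there.

**Extending a signal.** Let $\ell\le d$ and $|g(\sigma)|\le1$. If $Y$ is a signal at $v_{j,\ell}$, then at $v_{j,\ell+1}$
$$
\tfrac12Y\,\mathbb E_\ell g\ \text{ is a signal},\qquad \tfrac12D_\ell\,\mathbb E_\ell g\ \text{ is an admissible signal}.\tag{4}
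$$
Indeed, at the intervening step, multiply the bit by a fresh sign with mean $g(\sigma)/(2c(\sigma))$ if the state is the report $(j,\sigma)$. Multiply it by a uniform sign otherwise. For the second claim, use the fresh sign alone.

**Proof of Lemma 1.** *The core.* Let $Y$ be admissible at the core, and let an agent of core team $j$ play the corresponding sign. This changes $\hat x_j$ by at most $2/R$ and leaves $\Delta_j(\hat x)$ unchanged. So the agent earns at least $Yf_j-2/R$.

Without the deviation, the team's average reward at the core is $\frac{\sigma_j}n\hat f_j$. This is at most $2/\mu$ if $|\sigma_j|\le R$. It is at most zero otherwise, because then $\hat x_j=\operatorname{sgn}\sigma_j$. Averaging the regret bound over the team, and applying it to both $Y$ and $-Y$, gives
$$
\tau_{d+1}\le\varepsilon+2/R+2/\mu\le4/\mu.
$$

*One level.* Let $\ell\le d$. Given the actions at $v_{j,\ell}$, agent $i$ of that team expects to receive, from that node on,
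$$
c(\sigma)W_{\ell+1}-\frac\nu nB_\ell a_i\psi(\sigma-a_i)=\frac\nu n\,a_i\big(W_{\ell+1}-B_\ell\psi(\sigma-a_i)\big)+\text{terms independent of }a_i.
$$
Its reward on trajectories through other towers does not depend on its action.

Let $Y$ be admissible at $v_{j,\ell}$. Average the regret bounds of the $n$ agents for the corresponding deviation. Then apply Lemma 8 with $w=W_{\ell+1}/B_\ell$, and (4) with $g=y$:
$$
\begin{aligned}
\overline{\mathbb E}\big[Y(W_{\ell+1}-B_\ell\mathbb E_\ell p)\big]
&\le\frac{n\varepsilon}\nu+\overline{\mathbb E}\Big[D_\ell\,\mathbb E_\ell\Big(\frac\sigma nW_{\ell+1}-B_\ell\chi(\sigma)\Big)\Big]\\
&\le\frac{n\varepsilon}\nu+\frac1\mu\overline{\mathbb E}\big[D_\ell(\mathbb E_\ell y)W_{\ell+1}\big]+Be^{-\mu^2/4}\\
&\le\varepsilon_1+\frac2\mu\tau_{\ell+1}.
\end{aligned}
$$
Here $\varepsilon_1=\mu^{14}\varepsilon+Be^{-\mu^2/4}\le2\mu^{-15}T^{-1/2}$, using $n/\nu\le\mu^{14}$ and $T\le\mu^d$.

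By (1),
$$
W_\ell=(W_{\ell+1}-B_\ell\mathbb E_\ell p)-\nu\,\mathbb E_\ell(1-\sigma/n)\,W_{\ell+1}.
$$
By (4), $\frac14Y\mathbb E_\ell(1-\sigma/n)$ is a signal at the next node, and it becomes admissible after division by $N$. So the last term contributes at most $4\nu N\tau_{\ell+1}=4\tau_{\ell+1}/\mu$ to $\overline{\mathbb E}[YW_\ell]$. Since $-Y$ is also admissible,
$$
\tau_\ell\le\frac6\mu\,\tau_{\ell+1}+\varepsilon_1.
$$
It follows that $\tau_\ell\le4/\mu$ for all $\ell$, and that $\tau_1\le(6/\mu)^d+2\varepsilon_1$. Since $d\ge40$ and $T\le\mu^d$, this is at most $\mu^{-14}T^{-1/2}$. ∎

**Proof of Lemma 2.** Suppose each block $k$ has a tower $j_k$ with $\|W_1\|>B/K$. Let $e_k=W_1/B$ for that tower. Lemma 9 applies with $\gamma=K^{-2}$, since $\gamma^2m\ge\mu^3$ and $(2T)^{2/d}\le2\mu^2$. Using $K^d\le\mu$, it gives a set $I$ of $d$ blocks with
$$
\Big|\overline{\mathbb E}\prod_{k\in I}e_k\Big|\ge2^{-(d+1)/2}\mu^{-1}T^{-1/2}.\tag{5}
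$$

We now bound the same quantity from above. In one block, with $j=j_k$, unrolling (1) gives
$$
W_1=K\Big(D_{d+1}f_j-\sum_{\ell=1}^dB_\ell D_\ell\,\mathbb E_\ell p\Big).\tag{6}
$$
While traversing this block, an automaton can multiply its bit by a sign with either of the following means.

- $\frac12D_\ell\mathbb E_\ell p$. This is done as in (4), with $g=p$.
- $D_{d+1}f_j/(2K)$. The automaton multiplies by a uniform sign unless it sees a level-$d$ report from tower $j$. At the final step, it multiplies by the reported sign if the state is a report with $j'=j$, and by a uniform sign otherwise.

By (6), $e_k$ is a linear combination of these means, with fixed coefficients whose absolute values sum to at most $4K^2$.

Let $k^*=\max I$, and expand $e_k$ in this way for every $k\in I\setminus\{k^*\}$. Different blocks are independent under a Markov policy, because each has a single entry state. So each resulting product of means, divided by $K$, is a signal at the first node of tower $j_{k^*}$. It becomes admissible after division by $N$. Lemma 1 therefore gives
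$$
\Big|\overline{\mathbb E}\prod_{k\in I}e_k\Big|\le(4K^2)^{d-1}KN\tau_1\le4^d\mu^{-3}T^{-1/2}.
$$
This contradicts (5) for large $\mu$. ∎

**Proof of Lemma 3.** Fix a tower in the block. Multiply (1) by $D_\ell W_{\ell+1}$, and use $D_{\ell+1}=D_\ell\mathbb E_\ell c$:
$$
D_{\ell+1}W_{\ell+1}^2=D_\ell W_\ell W_{\ell+1}+B_\ell D_\ell(\mathbb E_\ell p)W_{\ell+1}.
$$
By (4) and Lemma 1, the last term has average at most $8B/\mu$. Since $\frac1{2K}\le D_{\ell+1}\le D_\ell\le\frac1K$,
$$
\|W_{\ell+1}\|^2\le2\|W_\ell\|\,\|W_{\ell+1}\|+16BK/\mu.
$$
Hence $\|W_{\ell+1}\|\le2\|W_\ell\|+4\sqrt{BK/\mu}$. As $\mu\ge K^3$, iterating gives $\|f_j\|=O_d(1/K)$ for every $j$. Thus $\overline{\mathbb E}\sum_jf_j^2=O_d(1/K)$, and some episode $t$ has $\max_j|f_j|=O_d(K^{-1/2})$.

Put $x=x^{k,t}$. Actions at the core are independent, so $\operatorname{Var}(\sigma_j)\le n$ and $\mathbb E_{d+1}|\hat x_j-x_j|\le\sqrt n/R=1/\mu$. The multilinear function $\Delta_j$ takes values in $[-1,1]$, so it is $1$-Lipschitz in each coordinate. Therefore
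$$
\big|\operatorname{clip}(\Delta_j(x)/\varepsilon_0)-x_j\big|\le|f_j|+\frac K{\varepsilon_0\mu}\le\varepsilon_0.
$$
Player $j$ gains $\frac12(|\Delta_j(x)|-x_j\Delta_j(x))$ by best responding in $\Gamma$. This is at most $\varepsilon_0$ if $|\Delta_j(x)|\le\varepsilon_0$. Otherwise the clipped value equals $\operatorname{sgn}\Delta_j(x)$, and the display bounds the gain by $\varepsilon_0/2$. ∎

**Proof of Theorem 1.** Choose an even $d\ge40/\delta$. Let $\mu$ be the least even integer that is at least $T^{1/d}$. Put $K=\lfloor\mu^{1/d}\rfloor$ and $\kappa=1/(2d^2)$. For large $T$, both games have $N,S,H\le\mu^{20}\le T^\delta$, and $T^{1/2-\delta}\le\mu^{-30}\sqrt T$.

Fix a rational $\varepsilon_0\le\varepsilon_*/2$. Round the utilities of $\Gamma$ to a constant number of bits, so that every $\varepsilon_0$-equilibrium of the rounded game is an $\varepsilon_*$-equilibrium of the original.

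Suppose that, for every $\Gamma$, the dynamics has regret below $T^{1/2-\delta}$ with probability at least $1/2$. We use $G$ for part (a) and $G^+$ for part (b), and construct a protocol for the problem in Lemma 7(i).

Every agent belongs to a tower $j$ or a core team $j$, and its reward depends on $\Gamma$ only through $u_j$. The party holding $u_j$ simulates these agents. In each episode the parties exchange all policies and messages. Each party can then compute its agents' reward feedback.

The only transition probabilities that depend on $\Gamma$ lead from a core to a report with some index $j'$. They depend only on $u_{j'}$ and the policies, so the party holding $u_{j'}$ computes and sends them. They are rational numbers with $\mathrm{poly}(T)\cdot b$ bits. The simulation is therefore exact and uses $\mathrm{poly}(T)\cdot b$ bits in total.

Finally, each party announces which of the $mT$ profiles $x^{k,t}$ satisfy its players' equilibrium conditions. By Proposition 1, two independent runs find an equilibrium with probability at least $3/4$. The communication is $\mathrm{poly}(T)\,2^{T^\kappa}=2^{o(K)}$, contradicting Lemma 7(i). ∎

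**Proof of Theorem 2.** Let $\Gamma$ be as in Lemma 7(ii), padded with dummy players so that $K$ is large. Fix a rational $\varepsilon_0\le\varepsilon_*$. Choose an even $d\ge\max\{40,(35C+30)/\delta\}$, and set $\mu=2K^d$ and $T=\mu^d$. All dimensions are polynomial in $K$.

Each expected reward or transition probability is a sum of polynomially many terms, each depending on at most four team sums and a constant number of individual actions. Their distributions can be computed by convolution. So $G$ and $G^+$ are of the required kind.

Since $NSAH\le\mu^{35}$, the assumed regret is at most $\mu^{-30}\sqrt T$. By Proposition 1, checking the $mT$ candidates finds an $\varepsilon_*$-Nash equilibrium with probability at least $1/2$. ∎

## Appendix C. Proofs for Section 4

**Proof of Lemma 4.** The normalizer $Z_i$ in $\mathcal T_i$ is at least one. Hence
$$
\|\mathcal T_i(x)-\mathcal T_i(x')\|_1\le2\eta\,\|u_i(\cdot,x_{-i})-u_i(\cdot,x'_{-i})\|_\infty\le2\eta N\|x-x'\|=\tfrac12\|x-x'\|.
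$$

At the fixed point, fix $i$ and drop it from the notation. Write $u_a=u_i(a,x_{-i})$ and $F_{aa'}=\bar x(a)\lambda_{aa'}$. Stationarity gives $\sum F_{aa'}(w_{a'}-w_a)=0$ for every vector $w$. Applying this to $w_a=u_a$ and to $w_a=u_a^2$ yields
$$
\sum\lambda_{aa'}x(a)\Delta_{aa'}=\frac1Z\sum F_{aa'}(1+\eta u_a)(u_{a'}-u_a)=-\frac\eta{2Z}\sum F_{aa'}\Delta_{aa'}^2.
$$
Also,
$$
\frac\eta4\sum\lambda_{aa'}x(a)\Delta_{aa'}^2\le\frac{\eta(1+\eta)}{4Z}\sum F_{aa'}\Delta_{aa'}^2\le\frac\eta{2Z}\sum F_{aa'}\Delta_{aa'}^2.
$$
Since $g_{aa'}^2\le2x(a)\Delta_{aa'}^2$, we have
$$
e^{\theta g_{aa'}}-1\le\theta g_{aa'}+\theta^2g_{aa'}^2\le\theta x(a)\Big(\Delta_{aa'}+\frac\eta4\Delta_{aa'}^2\Big).
$$
Combining these three displays gives (2).

By the Markov chain tree theorem, $\bar x_i(a)$ is proportional to a sum of products of at most $A-1$ rates. Changing each rate by a factor of at most $e^\zeta$ therefore changes $\bar x_i(a)$ by a factor of at most $e^{2A\zeta}$. So $\mathcal T$ changes by $O(A\zeta)$, and by contraction so does its fixed point. ∎

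**Proof of Lemma 5.** Put $\rho=\xi/(4NA^2)$ and $L=\lceil2\log(NA^2)/(\theta\xi)\rceil$. Each point $v$ of the grid $\{0,\xi,\dots,1\}^N$ keeps a list, initially empty, and weights $\lambda^v_{iaa'}$, initially one. Let $\hat\lambda^v$ be these weights normalized to total mass one.

For $w\in[0,1]^N$, let $\omega_v(w)$ be the multilinear interpolation weights on the grid, and put
$$
\lambda(w)=\rho\mathbf 1+\sum_v\omega_v(w)\hat\lambda^v.
$$
By Lemma 4, the map $w\mapsto u(X(\lambda(w)))$ from $[0,1]^N$ to itself has Lipschitz constant $\mathrm{poly}(N,A,1/\xi)$. By Brouwer's theorem it has a fixed point. So a search over $(NA/\xi)^{O(N)}$ points finds $w$ such that $x=X(\lambda(w))$ satisfies $\|u(x)-w\|_\infty\le\xi/2$.

Sum (2) over the agents and use $e^{\theta g}-1\ge-\theta$. This gives
$$
\sum_v\omega_v(w)\big\langle\hat\lambda^v,e^{\theta g(x)}-1\big\rangle\le\theta\xi/4.
$$
So some $v$ with $\omega_v(w)>0$ satisfies $\langle\hat\lambda^v,e^{\theta g(x)}-1\rangle\le\theta\xi/4$. For this $v$ we have $\|v-w\|_\infty\le\xi$. Append $x$ to the list of $v$, and multiply $\lambda^v$ entrywise by $e^{\theta g(x)}$.

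Repeat until some list has length $L$, which takes at most $L(1+1/\xi)^N$ iterations. The utility vectors in that list are within $3\xi/2$ of its grid point. Its total weight is at most $NA^2(1+\theta\xi/4)^L$, so for all $i,a,a'$,
$$
\frac1L\sum_lg_{iaa'}(x^l)\le\frac{\log(NA^2)}{\theta L}+\frac\xi4\le\frac{3\xi}4.
$$
Both conclusions hold with a margin of at least $\xi/4$. It therefore suffices to compute and round the profiles to $O(\log(NA/\xi))$ bits. ∎

**Proof of Lemma 6.** There are at most $(AM)^{HSAM}$ modifications per agent. So a failure probability of $e^{-\iota}$ for each one suffices for a union bound.

Fix $i$ and $\phi$, and consider one episode with sampled policy $\pi$. Let $\mathbb E^\phi$ be expectation over its trajectory under the modification. At step $h$, write $x=x^{l_h}_{h,s_h}$, and let $\phi(a)$ be the replacement of $a$ given the current state and memory. Put
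$$
Z=\sum_h\mathbb E^\phi\sum_ax_i(a)\Delta_{ia\phi(a)}(x),\qquad
U^\phi=\sum_h\mathbb E^\phi\big[Hu_i(x)-V_{h,i}(s_h)\big].
$$
Telescoping the functions $V_{h,i}$ along the trajectory gives $V^{\phi\diamond\pi}_{1,i}(s_1)-V_{1,i}(s_1)=HZ+U^\phi$. Subtracting the same identity for the identity modification shows that the gain of $\phi$ is
$$
HZ+U^\phi-U^{\mathrm{id}}.\tag{7}
$$

Let $\beta=\eta/(8H)=1/(32NH)$. By the Cauchy–Schwarz inequality,
$$
Z+\beta Z^2\le\sum_h\mathbb E^\phi\sum_ag_{ia\phi(a)}(x).
$$
The law of the state and memory at step $h$ depends only on $l_1,\dots,l_{h-1}$, which are independent of $l_h$. Taking expectations over the indices therefore gives
$$
\mathbb E\,U^\phi=\mathbb E\,U^{\mathrm{id}}=0,\qquad \mathbb E[Z+\beta Z^2]\le HA\xi.
$$
So the gains in different episodes are independent, lie in $[-H,H]$, and have mean at most $H^2A\xi$. Hoeffding's inequality gives the first bound.

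For flat lists, $|U^\phi|$ and $|U^{\mathrm{id}}|$ are at most $4H^2\xi$. Since $|\beta Z|\le1$,
$$
\mathbb E\,e^{\beta Z}\le1+\beta\,\mathbb E[Z+\beta Z^2]\le e^{\beta HA\xi}.
$$
By Markov's inequality, $\sum_tZ_t\le THA\xi+\iota/\beta$ except with probability $e^{-\iota}$. Substituting in (7) gives the second bound. ∎

**Proof of Theorem 3.** By Lemma 4, $O(\log(2L))$ iterations of $\mathcal T$, rounded to $O(\log(AL))$ bits, bring $x^l$ close enough to $X(\lambda)$ that (2) holds with error at most $\frac1L\sum_{a,a'}\lambda_{iaa'}$. Each agent's total weight thus grows by a factor of at most $1+1/L$ per update, and ends below $eA^2$.

Hence the lists are $\xi$-good with $\xi=\log(eA^2)/(\theta L)$. Constructing them takes $O(HL\log(2L))$ episodes, each contributing at most $H$ to the regret. By Lemma 6, the total is
$$
O\Big(H^2L\log(2L)+\frac{TH^2NA\log(eA)}L+H\sqrt{\iota T}\Big),
$$
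and the choice of $L$ gives the stated bound.

By backward induction, payoff-equivalent states have the same stage games and therefore the same lists. The index $l_h$ is common to all states of step $h$, so the dynamics is consistent. ∎

**Proof of Theorem 4.** The initial episodes contribute at most $HA^N$ to the regret. Rounding the rewards to accuracy $1/(HT)$ changes the regret by at most $2$.

Apply Lemma 5 to each of the $HS$ stage games with $\xi=1/(AT)$. The second bound of Lemma 6 then shows that the remaining regret is at most $9H^2+32NH^2\iota$. The running time follows from Lemma 5, and consistency follows as in the proof of Theorem 3. ∎
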